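\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}

\newcommand{\N}{\mathcal N}
\newcommand{\Aut}{\mathcal A}
\newcommand{\Rc}{\mathcal R}
\newcommand{\nP}{\mathsf P}
\newcommand{\nQ}{\mathsf Q}
\newcommand{\nA}{\mathsf A}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\artanh}{artanh}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Catastrophes in Multi-Agent Learning:\\ Exploration Meets Undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Temporary exploration can permanently change the equilibrium that learning agents reach. Leonardos and Piliouras showed that, under smooth Q-learning, this causes arbitrarily large gains in some $2\times2$ potential games and arbitrarily large losses in others. We ask exactly when such catastrophes occur. For two-action coordination games without ties, with any number of agents and any set of explorers, we compute the lowest and the highest equilibrium that exploration can select from a given one. Our main result shows that no computable criterion exists for general potential games. From a probabilistic automaton and numbers $M,\varepsilon$, we build a potential game in which low exploration gives every agent utility $1$ from all but an $\varepsilon$-fraction of the initial conditions. If the automaton accepts some word, then one exploring agent can move everybody's utility to $M$, or to $1/M$, from every interior initial condition. Otherwise, outside the same exceptional set, no policy of that agent changes the outcome. A second version allows all agents to explore. This strengthens the catastrophe theorem and makes the occurrence of catastrophes undecidable in potential games of fixed size.
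\end{abstract}

\section{Introduction}

When several agents learn together, an agent who tries inferior actions changes the rewards of everyone else. The group may then leave its equilibrium and never return. Whoever tunes the exploration rates would like to know in advance whether this can happen and how much is at stake.

A standard model for the question is \emph{smooth Q-learning} (SQL) \cite{Sat03,Tuy03}, whose interior rest points are the quantal response equilibria (QRE) \cite{Mck95}. Its bifurcations in $2\times2$ games were described in \cite{Wol12,Kia12}. They have been used to design equilibrium selection mechanisms for $2\times2$ coordination games \cite{Yan17} and for two-action population games \cite{Leo20}. Leonardos and Piliouras \cite{LP} proved that SQL with fixed rates converges to the set of QRE in all weighted potential games. Their main result concerns rates that vary. For every $M$, they give one potential game in which exploration by a single agent divides all utilities by $M$, and another in which it multiplies them by $M$, each on a set of initial conditions of positive measure \cite[Theorem~4.1]{LP}. Both games are $2\times2$, and the effect is explained by the connected components of the locus of QRE \cite[Theorem~4.2]{LP}.

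Less is known in larger games. In weighted zero-sum network games, SQL with positive rates converges to a unique QRE \cite{LPS21}. Controllability has been studied for a player who sets its mixed strategy directly \cite{Zha26}. On the negative side, Andrade, Frongillo and Piliouras \cite{And22} proved that reachability is undecidable for replicator dynamics in general matrix games. Their result concerns prescribed initial points on an invariant submanifold, and it covers neither potential games nor exploration. We know of no earlier criterion for catastrophes in potential games of arbitrary size, and of no earlier obstruction to one.

\medskip\noindent
\textbf{Our approach \& results.} We treat the exploration rates as controls. Impossibility statements come from sets that no choice of rates can leave, and possibility statements come from explicit policies.

\emph{An exact criterion under coordination.} In two-action coordination games, a cascade on the grid $\{-1,0,1\}^N$ gives the two extreme equilibria that a set of explorers can select (Theorem~\ref{thm:cascade}). Under positive externalities, it therefore gives the exact largest gain and loss. Such cascades are classical for best responses \cite{Mil90,Mor00,Com20}. What we add is that they describe SQL exactly, over all policies.

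\emph{Catastrophes and undecidability.} One would like a criterion for every potential game. Our main result, Theorem~\ref{thm:main}, rules this out while strengthening the catastrophe theorem of \cite{LP}. The gain and the loss now occur in the same game, from the same initial conditions and through the same single explorer. These initial conditions have measure at least $1-\varepsilon$. Moreover, the catastrophes are available exactly when a given probabilistic automaton accepts some word. Hence no algorithm separates games with $M$-fold gains and losses from games in which exploration changes nothing (Corollary~\ref{cor:undecidable}).

Section~\ref{sec:examples} works through some examples. All proofs are in Appendices~\ref{app:prelim}--\ref{app:main}.

\section{Preliminaries: Games, SQL and Exploration Policies}
\label{sec:prelim}

A finite game has agents $\N=\{1,\dots,N\}$, action sets $A_k$ and utilities $u_k$, extended multilinearly to the set $X$ of mixed profiles. We write $r_{ki}(x)=u_k(i;x_{-k})$. The game has an \emph{exact potential} $\Phi$ if, for each $k$, the difference $u_k-\Phi$ does not depend on the action of agent $k$. The SQL dynamics are
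\begin{equation}\label{eq:sql}
\dot x_{ki}/x_{ki}=r_{ki}(x)-\ip{x_k}{r_k(x)}-\delta_k(t)\big[\ln x_{ki}-\ip{x_k}{\ln x_k}\big],
\end{equation}
where $\delta_k$ is the exploration rate of agent $k$.\footnote{This is the model of \cite{LP} with $\beta_k=1$ and $\alpha_k=\delta_k$, as in \cite{Yan17}. Other constants $\beta_k$ can be absorbed in the payoffs. A change of time scale brings any bounded policy into the range $\alpha_k<1$ used in \cite{LP}.} Initial conditions always lie in the interior of $X$. In terms of the \emph{log-odds} $L^k_{ij}=\ln(x_{ki}/x_{kj})$, equation \eqref{eq:sql} reads
\begin{equation}\label{eq:odds}
\dot L^k_{ij}=r_{ki}(x)-r_{kj}(x)-\delta_k(t)L^k_{ij}.
\end{equation}
If $A_k=\{-1,1\}$, we use the \emph{mean action} $z_k=x_{k,1}-x_{k,-1}$ and the \emph{score} $y_k=\artanh z_k$. Then
\begin{equation}\label{eq:score}
\dot y_k=g_k-\delta_k(t)y_k,\qquad g_k:=\tfrac12(r_{k,1}-r_{k,-1}).
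\end{equation}
We call $g_k$ the \emph{drift} of agent $k$. In an exact potential game, $g_k=\partial\Phi/\partial z_k$.

A \emph{policy} is a family of bounded measurable functions $\delta_k\ge0$ with $\delta_k(t)\to0$ as $t\to\infty$. For $S\subseteq\N$, it is an \emph{$S$-policy} if $\delta_k\equiv0$ for all $k\notin S$. It is \emph{finite} if it is piecewise constant with finitely many pieces, and hence eventually zero. A policy \emph{selects} the profile $a$ from $x(0)$ if $x(t)\to a$. We abbreviate Nash equilibrium to NE.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[label=(\roman*),nosep]
\item Under any policy, if $r_{ki}-r_{kj}\ge\gamma>0$ for all large $t$, then $L^k_{ij}\to\infty$. In particular, the limit of a convergent trajectory is an NE.
\item Suppose that the zero policy selects a strict NE $a$ from every point of a compact set $I$ of interior profiles. Then there is $\bar\delta>0$ such that every policy bounded by $\bar\delta$ does the same.
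\end{enumerate}
\end{lemma}

\section{Exact Gains and Losses in Coordination Games with Any Number of Agents}
\label{sec:coord}

A two-action game is a \emph{coordination game} if every $g_k(z)$ is nondecreasing in every coordinate of $z$. No potential is required. The game has \emph{no ties} if no $g_k$ vanishes at a point of $\{-1,0,1\}^N$, which is a generic condition.

Given a pure NE $a$ and a set $S$ of explorers, start from the vector with $c_k=\min\{a_k,0\}$ for $k\in S$ and $c_k=a_k$ otherwise. Then run two phases, always choosing the smallest eligible index.
\begin{enumerate}[nosep]
\item While some $k$ has $c_k>-1$ and $g_k(c)<0$, set $c_k:=-1$.
\item While some $k$ has $c_k<1$ and $g_k(c)>0$, set $c_k:=1$.
\end{enumerate}
Call the result $\underline a$. Define $\overline a$ in the same way with the two actions exchanged. Each computation takes at most $2N$ updates.

\begin{theorem}[Extreme outcomes of exploration]\label{thm:cascade}
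Let $a$ be a pure NE of a two-action coordination game with no ties, and let $S\subseteq\N$. The following hold for all initial conditions in some neighborhood of $a$.
\begin{enumerate}[label=(\roman*),nosep]
\item Every $S$-policy gives $\underline a_k\le\liminf_{t\to\infty} z_k(t)\le\limsup_{t\to\infty} z_k(t)\le\overline a_k$ for all $k$.
\item Both $\underline a$ and $\overline a$ are strict NE. Each is selected by a finite $S$-policy in which every agent explores during at most one interval.
\end{enumerate}
Thus, every $S$-policy selects $a$ if and only if $\underline a=\overline a=a$. If $u_k$ is nondecreasing in the other agents' actions, then the least and greatest limit utilities of agent $k$, over convergent trajectories of $S$-policies, are $u_k(\underline a)$ and $u_k(\overline a)$.
\end{theorem}

Intuitively, exploration can pull an agent to the uniform distribution $z_k=0$ but not beyond it. Any further movement must be driven by rewards. The first phase records how far this can go, and the second records what is restored once exploration ends.

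\section{From Catastrophes to Undecidability}
\label{sec:main}

We now drop the coordination assumption. A \emph{probabilistic automaton} $\Aut$ with $d\ge2$ states consists of a probability row vector $\pi\in\mathbb Q^d$, stochastic matrices $T_1,T_2\in\mathbb Q^{d\times d}$, a column vector $f\in\{0,1\}^d$ and a rational $\lambda\in(0,1)$. It \emph{accepts} the word $\sigma_1\cdots\sigma_l$ if $\pi T_{\sigma_1}\cdots T_{\sigma_l}f>\lambda$.

\begin{theorem}[Catastrophes controlled by an automaton]\label{thm:main}
Let either $S=\{1\}$ or $S=\N$. From a probabilistic automaton $\Aut$ and rationals $M>1$ and $\varepsilon\in(0,1)$, one can compute
\begin{itemize}[nosep]
\item an exact potential game with positive rational payoffs,
\item strict NE $a^0,a^+,a^-$, at which every agent has utility $1$, $M$ and $1/M$, respectively, and
\item a compact set $I$ of interior profiles, which contains the uniform profile and has normalized Lebesgue measure at least $1-\varepsilon$,
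\end{itemize}
with the following properties.
\begin{enumerate}[label=(\roman*),nosep]
\item There is $\bar\delta>0$ such that every policy bounded by $\bar\delta$ selects $a^0$ from every point of $I$.
\item If $\Aut$ accepts some word, then from every interior initial condition, each of $a^0,a^+,a^-$ is selected by some finite $S$-policy.
\item If $\Aut$ accepts no word, then every $S$-policy selects $a^0$ from every point of $I$.
\end{enumerate}
In each case, the agents and action sets depend only on $d$, and there are at most $34d+9$ agents. All of them have two actions, except agent $1$ when $S=\{1\}$.
\end{theorem}

To compare with \cite[Theorem~4.1]{LP}, take $S=\{1\}$ and any automaton that accepts a word. Let $u_k^{\rm exploit}$ be the utility under a policy as in (i). From every point of $I$, agent $1$ then has two policies for which, respectively,
\[
\lim_{t\to\infty}\frac{u_k^{\rm exploit}(t)}{u_k^{\rm explore}(t)}=M
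\qquad\text{and}\qquad
\lim_{t\to\infty}\frac{u_k^{\rm exploit}(t)}{u_k^{\rm explore}(t)}=\frac1M
\qquad\text{for all }k\in\N.
\]
This is their conclusion, in a single (larger) game and on a single set of almost full measure.\footnote{The wording in \cite{LP} counts as exploration any policy that crosses a threshold. We read it as a claim about suitable policies, since a sufficiently brief crossing does not change the limit.} Full measure is impossible, because the strict NE $a^+$ attracts an open set without any exploration.

Whether a probabilistic automaton accepts some word is undecidable \cite{Nas69}. This remains true for two matrices and a fixed number of states: $d=46$ suffices by \cite[Theorem~2.1]{Blo03}, and $d=18$ by \cite[Theorem~1(c)]{Rot25}.

\begin{corollary}\label{cor:undecidable}
Fix a rational $M>1$ and let $S=\{1\}$ or $S=\N$. There are fixed sets of agents and actions on which no algorithm, given the rational payoffs of an exact potential game, distinguishes between the following cases for the uniform initial condition.
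\begin{enumerate}[label=(\alph*),nosep]
\item Compared with no exploration, one $S$-policy multiplies all limit utilities by $M$ and another divides them by $M$.
\item All $S$-policies select the same strict NE.
\end{enumerate}
For $S=\{1\}$, seven agents suffice. For $S=\N$, at most $621$ agents with two actions each suffice. Whether (b) holds is also undecidable in games with identical interests.
\end{corollary}

This limits the geometric approach of \cite{LP}. By \eqref{eq:score}, an interior profile of a two-action game is a QRE for some positive rates exactly when $\operatorname{sign}z_k=\operatorname{sign}g_k(z)$ for all $k$. This locus is semialgebraic, so its components, and the pure NE in the closure of each, can be computed \cite{Bas06}. By Corollary~\ref{cor:undecidable}, no computable test based on these data predicts catastrophes in general.

\medskip\noindent
\textbf{How the game works.} The mean actions of some agents serve as \emph{registers}, which hold lower estimates of the state distribution of $\Aut$. Pairs of mutually reinforcing agents serve as \emph{latches}. A latch can be activated only when a linear inequality between registers holds, and it can then amplify an arbitrarily small margin. In a potential game all influence is mutual, so a latch disturbs the registers that it reads. We arrange that this disturbance only lowers them, which keeps every estimate valid. Finally, exploration turns a \emph{dial} that chooses which part of the potential is active. A policy can thus guess a word, but it can unlock $a^+$ and $a^-$ only if the word is accepted.

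The theorem has limits. It leaves open the cases of two agents and of one rate shared by all agents. Also, part (iii) uses exact relations among the payoffs, and we do not claim that it survives their perturbation.

\section{Examples: Cascades in Coordination Games}
\label{sec:examples}

\textbf{Two agents.} The loss example of \cite{LP} is the symmetric game with payoff rows $(2M,0)$ and $(2M-1,2)$. Label its first action $1$. Then $g_k=(3z_l-1)/4$, where $l$ is the other agent. For $a=(1,1)$ and $S=\{1\}$, the cascade is $(0,1)\to(0,-1)\to(-1,-1)$, and utility falls from $2M$ to $2$. Their Battle of the Sexes has $g_1=(5z_2+1)/8$ and $g_2=(3z_1-1)/4$. Exploring alone, agent $1$ can dislodge $(1,1)$ but not $(-1,-1)$, and the opposite holds for agent $2$.

\medskip\noindent
\textbf{Networks.} On a connected $\Delta$-regular graph, let $g_k=h+\Delta^{-1}\sum_{l\sim k}z_l$, where $0<h<1$ and $h\Delta\notin\mathbb Z$. Start near the profile where all agents play $-1$. A single explorer can convert the whole network to action $1$ if $h>1-1/\Delta$, and has no lasting effect otherwise. If all agents may explore, conversion is possible for every such $h$.

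\appendix

\section{Omitted Proofs of Section~\ref{sec:prelim}}
\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
(i) Fix $\Lambda>0$. For large $t$ we have $\delta_k(t)\Lambda\le\gamma/2$, so \eqref{eq:odds} gives $\dot L^k_{ij}\ge\gamma/2$ whenever $L^k_{ij}\le\Lambda$. Hence $L^k_{ij}\ge\Lambda$ for all large $t$. If $x(t)\to x^*$ and $r_{kj}(x^*)<r_{ki}(x^*)$, it follows that $x^*_{kj}=0$.

(ii) Choose $\Lambda,\gamma>0$ so that $r_{ka_k}-r_{kj}\ge\gamma$, for all $k$ and $j\ne a_k$, on the set
\[U=\{x:L^k_{a_kj}\ge\Lambda\text{ for all }k\text{ and }j\ne a_k\}.\]
If $\bar\delta\Lambda<\gamma$, then $U$ is forward invariant, and trajectories in $U$ converge to $a$ by (i). From each $x\in I$, the trajectory without exploration lies in the interior of $U$ at some time. By Gr\"onwall's inequality, this remains true at that time for initial conditions near $x$ and all policies with a small enough bound. Finitely many such neighborhoods cover $I$.
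\end{proof}

\section{Omitted Proofs of Section~\ref{sec:coord}}
\label{app:coord}

\begin{proof}[Proof of Theorem~\ref{thm:cascade}]
By symmetry, it suffices to treat $\underline a$. Let $c^0\ge c^1\ge\dots\ge c^*$ be the vectors of the first phase. Since there are no ties, $a$ is strict. By monotonicity, each $c^i$ satisfies $g_k(c^i)<0$ whenever $c^i_k=-1$. At termination, $g_k(c^*)>0$ whenever $c^*_k>-1$. The latter property persists throughout the second phase. Therefore $\underline a$ has no zero coordinate, is a strict NE, and satisfies $\underline a\ge c^*$.

By continuity and monotonicity, there are $\eta\in(0,1/2)$ and $\gamma>0$ such that, for all $c\in\{-1,0,1\}^N$ and $z\in[-1,1]^N$,
\begin{equation}\label{eq:margin}
\begin{aligned}
z\ge c-\eta\ \text{ and }\ g_k(c)>0&\quad\Longrightarrow\quad g_k(z)\ge\gamma,\\
z\le c+\eta\ \text{ and }\ g_k(c)<0&\quad\Longrightarrow\quad g_k(z)\le-\gamma.
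\end{aligned}
\end{equation}
Vector inequalities are coordinatewise. Assume that $\|z(0)-a\|_\infty<\eta$.

(i) We claim that $z(t)>c^*-\eta$ for all $t$. This holds at $t=0$ because $c^*\le a$. Suppose it first fails at time $t_0$, in coordinate $k$. Then $c^*_k>-1$, so $g_k\ge\gamma$ on $[0,t_0]$. If $c_k^*=1$, then $k\notin S$ and $\delta_k=0$. If $c^*_k=0$, then $y_k<0$ near $t_0$. In both cases $\dot y_k\ge\gamma$ just before $t_0$, a contradiction.

By \eqref{eq:margin} and Lemma~\ref{lem:basic}(i), $z_k\to1$ whenever $c_k^*>-1$. Now follow the second phase. If $z(t)\ge c-\eta$ for all large $t$ and the next update sets $c_k$ to $1$, then $g_k\ge\gamma$ for all large $t$, and so $z_k\to1$. By induction, $z_k\to1$ whenever $\underline a_k=1$.

(ii) Choose $\delta^*$ with $\delta^*\artanh\eta>1+\max_{k,z}|g_k(z)|$. The \emph{rates of} a vector $c$ are $\delta_k=\delta^*$ if $c_k=0$ and $\delta_k=0$ otherwise. Write $U(c)=\{z:z\le c+\eta\}$. An agent with rate $\delta^*$ has $\dot y_k\le-1$ whenever $z_k\ge\eta$.

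Start with the rates of $c^0$. The box $U(a)$ is invariant by \eqref{eq:margin}, and the state enters $U(c^0)$ in finite time. Next, suppose that the state is in $U(c^i)$ and that $c^{i+1}$ sets coordinate $k$ to $-1$. Switch to the rates of $c^{i+1}$. In $U(c^i)$, agent $k$ and all agents $l$ with $c^i_l=-1$ do not explore and have drift at most $-\gamma$. The agents who still explore stay at or below $\eta$. So $U(c^i)$ is invariant, and the state enters $U(c^{i+1})$ in finite time.

Once the state is in $U(c^*)\subseteq U(\underline a)$, stop all exploration. By \eqref{eq:margin}, $U(\underline a)$ is invariant and $z_k\to-1$ whenever $\underline a_k=-1$. The other coordinates tend to $1$ by (i). The set of exploring agents starts inside $S$ and only shrinks, so the policy has the stated form.

Finally, any limit $z^*$ is an NE with $\underline a\le z^*\le\overline a$. If $u_k$ is nondecreasing in the other agents' actions, then
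\[
u_k(\underline a)\le u_k(\underline a_k;z^*_{-k})\le u_k(z^*)\le u_k(z_k^*;\overline a_{-k})\le u_k(\overline a).\qedhere
\]
\end{proof}

\section{Omitted Proofs of Section~\ref{sec:main}}
\label{app:main}

We first build a \emph{machine}: a group of two-action agents with a finite list of potentials, called \emph{modes}. We then embed the machine in one potential game, in which exploration switches between the modes. Probabilistic automata were used for switched linear systems in \cite{Blo00}. Our invariant follows Floyd's method of inductive assertions \cite{Flo67}, and its preservation is proved by the classical distance argument for flow-invariant sets \cite{Bre70}.

\subsection{The machine}

We denote a two-action agent and its mean action by the same letter. The machine has \emph{registers} $p=(p_1,\dots,p_d)$ and $q=(q_1,\dots,q_d)$, a \emph{key} $\kappa$, \emph{outputs} $o_1,\dots,o_4$, and the latches defined below. Let $\Rc$ be the closure of the set of all vectors $\pi T_{\sigma_1}\cdots T_{\sigma_l}$ with $l\ge0$. It is a compact set of probability vectors, and $\Rc T_\sigma\subseteq\Rc$.

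We define a directed graph in which each node carries an \emph{assertion} about the registers and each edge $e$ carries an affine \emph{test} $\ell_e(p,q)$. There is a root $*$, whose assertion is always true, and there are three nodes with the assertions
\[
\nP:\ \exists\rho\in\Rc,\ p\le\rho;\qquad
\nQ:\ \exists\rho\in\Rc,\ q\le\rho;\qquad
\nA:\ \exists\rho\in\Rc,\ \rho f>\lambda.
\]
One edge goes from $\nP$ to $\nA$ and has test $pf-\lambda$. The rest of the graph consists of four paths with disjoint interiors and $d$ edges each.
\begin{center}\small
\begin{tabular}{llll}
\toprule
path & ends & test of the $i$th edge & assertion of the $i$th interior node\\
\midrule
start & $*\to\nP$ & $\pi_i-p_i$ & $p_j\le\pi_j$ for $j\le i$\\
letter $\sigma=1,2$ & $\nP\to\nQ$ & $(pT_\sigma)_i-q_i$ & $\exists\rho\in\Rc$: $p\le\rho$, and $q_j\le(\rho T_\sigma)_j$ for $j\le i$\\
copy & $\nQ\to\nP$ & $q_i-p_i$ & $\exists\rho\in\Rc$: $q\le\rho$, and $p_j\le\rho_j$ for $j\le i$\\
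\bottomrule
\end{tabular}
\end{center}
Since $\Rc$ is compact and $\rho$, $T_\sigma$ and $f$ are nonnegative, the following facts hold.
\begin{enumerate}[label=(F\arabic*),nosep]
\item Each assertion is a closed condition. It stays true when a register is lowered or moved towards $0$.
\item If the assertion at the tail of $e$ holds and $\ell_e>0$, then the assertion at its head holds.
\item If $\Aut$ accepts no word, then the assertion at $\nA$ is false.
\end{enumerate}

Let $V$ be the set of the $4d-1$ nodes other than the root. Each $s\in V$ has a \emph{latch}, which is a pair of agents $(v_s,w_s)$. We also define the constants $v_*=w_*=1$. Put $C=d+1$, so that $|\ell_e|\le C$ on the cube. Fix $\theta\in(0,1)$, to be chosen at the end. The \emph{default mode} is
\[
P_0=(o_1-\theta)(o_2-\theta)+(o_3-\theta)(o_4-\theta)-\sum_{z\text{ not an output}}z,
\]
where the sum is over machine agents. The other modes are the following multilinear polynomials.
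\begin{description}[itemsep=2pt]
\item[Lower.] $-z$, for each machine agent $z$.
\item[Amplify.] $v_sw_s$, for each $s\in V$.
\item[Reset.] $-v_sw_s$, for each $s\in V$. These modes are included only when $S=\{1\}$.
\item[Write.] $(1+z)\big(1-\sum_{s\in Z}(2+v_s+w_s)\big)$, for each pair $(z,Z)$ of the form $(p_i,V\setminus\{\nQ\})$, $(q_i,V\setminus\{\nP\})$ or $(\kappa,V)$.
\item[Test.] $v_{s'}\big(\ell_e-C(2-v_s-w_s)\big)-C\big(v_s+w_s+\sum_i(p_i+q_i)\big)$, for each edge $e$ from $s$ to $s'$.
\item[Output.] $(o_1+o_2+o_3+o_4-4)(\kappa+v_{\nA}+w_{\nA}-2-\theta)$.
\end{description}
There are $10d+3$ machine agents. Including $P_0$, there are $24d+5$ modes if $S=\{1\}$ and $20d+6$ modes if $S=\N$. Number them $P_0,\dots,P_m$.

Let $y$ be the vector of machine scores. The \emph{basic fields} are $F_j(y)=(\nabla P_j)(\tanh y)$ for $0\le j\le m$. When $S=\N$, they also include the \emph{exploration field} $-y_k\mathbf e_k$ of each machine agent $k$, where $\mathbf e_k$ is the $k$th unit vector. All basic fields are globally Lipschitz.

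\subsection{What the machine can and cannot do}

\begin{lemma}\label{lem:sound}
Suppose that $\Aut$ accepts no word, and let $0\le\theta'<\theta$. Let $\dot y=\sum_F c_F(t)F(y)$, where the sum is over the basic fields and the $c_F\ge0$ are bounded and measurable. If the key and the outputs start at or below $\theta'$, then the outputs stay at or below $\theta'$.
\end{lemma}

\begin{proof}
When $S=\{1\}$, call latch $s$ \emph{inactive} if $v_s+w_s\le0$. When $S=\N$, call it inactive if $\max\{v_s,w_s\}\le0$. Let $E$ be the set of states in which the assertion of every active latch holds. In score space, put
\[
D=\{o_1,\dots,o_4\le\theta'\}\cap\big(\{\kappa\le\theta\}\cup E\big).
\]
This set contains $y(0)$. By (F1), it is closed and is preserved by lowering any coordinate. We claim that
\begin{equation}\label{eq:tangent}
\bar y+\eta F(\bar y)\in D\quad\text{for every }\bar y\in D\text{, every basic field }F\text{ and all small }\eta>0.
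\end{equation}
This is clear for the lower modes. We check the other fields in turn.

\emph{Default.} It can raise only an output, and only if the partner of that output exceeds $\theta$. This does not happen in $D$.

\emph{Amplify and reset.} Only one latch moves, so it suffices to show that an inactive latch stays inactive. When $S=\N$, the two drifts are $w_s,v_s\le0$. When $S=\{1\}$, inactivity means that the sum of the two scores is at most $0$. This sum changes by $\pm\eta(v_s+w_s)$, which vanishes when the sum is $0$.

\emph{Write.} Only $z$ can rise. If it does, then $v_s,w_s<0$ for all $s\in Z$. If $z=\kappa$, all latches are thus inactive, and the state lies in $E$. If $z$ is a register, the assertion of the one latch outside $Z$ does not involve $z$.

\emph{Test.} The drifts of $v_s$, $w_s$ and the registers are nonpositive, so only $v_{s'}$ can rise. If it does, then $\ell_e>C(2-v_s-w_s)$. This forces $\ell_e>0$ and $v_s,w_s>0$. So if $\bar y\in E$, the assertion at $s'$ holds by (F2).

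\emph{Output.} Only the outputs can rise, and only if $\kappa,v_{\nA},w_{\nA}>\theta$. By (F3), this does not happen in $D$.

\emph{Exploration.} Here $S=\N$. The field lowers a positive coordinate or moves a negative one towards $0$. Inactive latches stay inactive, true assertions stay true, and upper bounds by $\theta$ or $\theta'$ are preserved.

This proves \eqref{eq:tangent}. Let $\psi(t)$ be the squared Euclidean distance from $y(t)$ to $D$, and let $\bar y$ be a nearest point. By \eqref{eq:tangent}, $\ip{y-\bar y}{F(\bar y)}\le0$ for every $F$. The function $\psi$ is locally Lipschitz, and for almost every $t$,
\[
\dot\psi\le2\ip{y-\bar y}{\dot y}\le2\sum_Fc_F\ip{y-\bar y}{F(y)-F(\bar y)}\le\mathrm{const}\cdot\psi .
\]
Since $\psi(0)=0$, Gr\"onwall's inequality gives $\psi\equiv0$.
\end{proof}

Consider the states reached from $y$ by following finitely many basic fields other than $F_0$, one after another, each for a finite time. Write $y\leadsto y'$ if $y'$ lies in the closure of this set. The relation is transitive, because flows are continuous.

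\begin{lemma}\label{lem:complete}
Suppose that $\Aut$ accepts some word. For every $y$ and any prescribed values of the four outputs in $(-1,1)$, there is a state $y'$ with these outputs and $y\leadsto y'$.
\end{lemma}

\begin{proof}
Any coordinate can be lowered at will. We derive four more operations, all in the sense of $\leadsto$. Each leaves unchanged the agents that it does not mention.

(a) \emph{Any latch can be set to $(0,0)$.} When $S=\N$, follow the two exploration fields. When $S=\{1\}$, lower both scores to a common value and follow the reset mode. Both scores then solve $\dot\zeta=-\tanh\zeta$ and tend to $0$.

(b) \emph{A latch with $v_s>0$ and $w_s\ge0$ can be set to any values.} Under the amplify mode both scores tend to $+\infty$. Lower them afterwards.

(c) \emph{For a write mode $(z,Z)$, agent $z$ can be set to any value, at the cost of changing the latches in $Z$.} Lower these latches until the second factor of the mode is positive. Along the flow this factor increases, so the score of $z$ tends to $+\infty$. Lower it afterwards.

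(d) \emph{If $e$ goes from $s$ to $s'$, $\ell_e>0$ and $v_s,w_s>0$, then latch $s'$ can be set to any values, with no other change.} Unless $s$ is the root, use (b) to bring latch $s$ so close to $(1,1)$ that $\ell_e>C(2-v_s-w_s)$. Set latch $s'$ to $(0,0)$ by (a), and follow the test mode for a short time $\tau$. Then $v_{s'}>0$, $w_{s'}=0$ and $v_s,w_s>0$, while the register scores have moved by $O(\tau)$. By (b), give latch $s'$ its target values and latch $s$ its original values. Letting $\tau\to0$ restores the registers.

Now fix an accepted word. First use (c) to set $\kappa$ close to $1$. Then write $p=\pi-\eta\mathbf 1$ for a small $\eta>0$. All tests on the start path are positive, so repeated use of (d) makes latch $\nP$ positive. For each letter $\sigma$ of the word, in order, take two steps.
\begin{itemize}[nosep]
\item Write $q=pT_\sigma-\eta\mathbf 1$. This preserves latch $\nP$. Apply (d) along the path of $\sigma$ to make latch $\nQ$ positive.
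\item Write $p=q-\eta\mathbf 1$. This preserves latch $\nQ$. Apply (d) along the copy path to make latch $\nP$ positive.
\end{itemize}
Each vector written lies strictly below the corresponding state distribution of $\Aut$ and within $O(\eta)$ of it. So for small $\eta$ its entries lie in $(-1,1)$, and at the end $pf>\lambda$. Use (d) to set latch $\nA$ close to $(1,1)$.

The outputs have not moved so far, and $\kappa$ has not moved since it was set. Follow the output mode for a time $\tau$. The scores of $\kappa,v_{\nA},w_{\nA}$ fall at rate at most $8$. Given $\tau$, we may choose their starting values so close to $1$ that the drift of the outputs stays above $(1-\theta)/2$. Thus the output scores can be made arbitrarily large, and then lowered to the prescribed values.
\end{proof}

\subsection{Operating the machine by exploration}

Let $B$ be a rational bound on the absolute values of all $P_j$ and their first partial derivatives on the cube, valid for all $\theta\in[0,1]$. Add two-action agents $\xi_0,\dots,\xi_m$, called \emph{switches}, and put $\omega_j=(1+\xi_j)/2$. A switch with score $\zeta$ has $\omega_j\le e^{2\zeta}$.

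Let $n$ be the least power of two with $n\ge m+2$. The \emph{dial} is a variable $b\in\{0,\dots,n-1\}$. When $S=\{1\}$, it is the action of agent $1$. When $S=\N$, its binary digits are the actions of $\log_2n$ agents. Let $\mu$ be the distribution of $b$. Let $\mu_0$ be the point mass at $n-1$, and let $\mu_i(b)$ be proportional to $(i+1)^b$ for $1\le i\le m+1$. These $m+2$ distributions are linearly independent: on the coordinates $0,\dots,m$, the first vanishes and the others are multiples of the rows of an invertible Vandermonde matrix. So we can compute rational-valued functions $h_0,\dots,h_m$ of $b$ with
\[
\mathbb E_{\mu_i}h_j=\begin{cases}B+2,&i=j,\\-(B+2),&i\ne j,\end{cases}
\qquad 0\le i\le m+1,\quad 0\le j\le m.
\]
Put $G=\sum_j\max_b|h_j(b)|$. For an integer $K\ge2G+1$ specified below, define the potential
\begin{equation}\label{eq:Phi}
\Phi=Kb+\sum_{j=0}^mh_j(b)\,\xi_j+\sum_{j=0}^m\omega_jP_j .
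\end{equation}
Under any $S$-policy, the machine obeys
\begin{equation}\label{eq:machine}
\dot y=\sum_j\omega_jF_j(y)-\sum_k\delta_ky_k\mathbf e_k,
\end{equation}
where $k$ ranges over the machine agents. The last sum vanishes when $S=\{1\}$.

Switch $j$ has drift $\mathbb E_\mu h_j+P_j/2$, which is at most $G+B$ in absolute value. Say that the dial is \emph{at $i$} if $\|\mu-\mu_i\|_1\le1/G$. Then
\begin{equation}\label{eq:switch}
\text{with the dial at $i$, switch $j$ has drift $\ge1$ if $j=i$, and drift $\le-1$ if $j\ne i$.}
\end{equation}
In particular, all switches have negative drift when the dial is at $m+1$.

The \emph{dial coordinates} are the log-odds $\ln(\mu(b)/\mu(b-1))$ when $S=\{1\}$, and the log-odds of the digits when $S=\N$. If the dial agents explore at rate $\delta$, each dial coordinate satisfies
\begin{equation}\label{eq:dial}
\dot L=\nu K+e(t)-\delta L,\qquad |e(t)|\le2G.
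\end{equation}
Here $\nu=1$ in the first case, and $\nu$ is the place value of the digit in the second. We have $\mu=\mu_i$ when every $L$ equals $\nu\ln(i+1)$. If every $L$ is within $\zeta$ of this value, then $\|\mu-\mu_i\|_1\le e^{2n\zeta}-1$. Under the constant rate $\delta^{(i)}=K/\ln(i+1)$, where $1\le i\le m+1$, equation \eqref{eq:dial} gives
\[
|L(t)-\nu\ln(i+1)|\le\frac{2G\ln(i+1)}K+e^{-\delta^{(i)}t}\,|L(0)-\nu\ln(i+1)|.
\]
Fix $K$ so large that $\zeta=3G\ln(m+2)/K$ satisfies $e^{2n\zeta}-1<1/G$. The constants $B$, $G$ and $K$ are computable and independent of $\theta$.

Put $R_0=(n+2)\ln(m+2)$. Under any of the rates $\delta^{(i)}$, the dial coordinates enter $[-R_0,R_0]$ and never leave it. There is a time $t_1$ such that, from any point of this range and for any $i\ge1$, the rate $\delta^{(i)}$ brings the dial to $i$ within time $t_1$ and keeps it there.

Fix an interior initial condition. Call a machine state $y$ \emph{attainable} if, for every $\Lambda>0$, some finite $S$-policy leads at some time to a state in which
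\begin{itemize}[nosep]
\item the machine scores are within $1/\Lambda$ of $y$,
\item all switch scores are at most $-\Lambda$, and
\item all dial coordinates lie in $[-R_0,R_0]$.
\end{itemize}

\begin{lemma}\label{lem:steer}
Some machine state is attainable. If $y$ is attainable and $y\leadsto y'$, then $y'$ is attainable.
\end{lemma}

\begin{proof}
Unless stated otherwise, only the dial agents explore. Under the rate $\delta^{(m+1)}$, all switch scores eventually fall at rate at least $1$. The weights $\omega_j$ are then integrable, so the machine scores converge by \eqref{eq:machine}. Their limit is attainable.

The set of attainable states is closed. It remains to show that it is preserved by the time-$\tau$ flow $\varphi^\tau$ of each basic field other than $F_0$, for $\tau>0$.

Consider $F_j$ with $j\ge1$. Restart the clock at a state as in the definition, with $\Lambda$ large. Use the rate $\delta^{(j)}$ for a time $t'$, and $\delta^{(m+1)}$ afterwards. The dial is at $j$ or at $m+1$, except during a total time of at most $2t_1$. Put $c=2t_1(G+B+1)$. By \eqref{eq:switch}, each switch $i\ne j$ has score at most $c-\Lambda-t$ at time $t$. Hence
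\begin{equation}\label{eq:leak}
\int_0^\infty\omega_i\,dt\le e^{2(c-\Lambda)}\qquad\text{for all $i\neq j$ and all $t'\ge0$.}
\end{equation}
Let $J(t')=\int_0^\infty\omega_j\,dt$. Switch $j$ has score at most $(t'+t_1)(G+B+1)-\Lambda-t$, so $J$ is finite and, by dominated convergence, continuous. Moreover, $J(0)<\tau$ for large $\Lambda$, and $J(t')\to\infty$ as $t'\to\infty$ by \eqref{eq:switch}. Choose $t'$ with $J(t')=\tau$.

The solution of $\dot{\tilde y}=\omega_j(t)F_j(\tilde y)$ that starts at $y$ tends to $\varphi^\tau(y)$. By \eqref{eq:machine}, \eqref{eq:leak} and Gr\"onwall's inequality, the machine stays within $O(1/\Lambda+e^{-2\Lambda})$ of $\tilde y$ at all times. The implied constant is independent of $\Lambda$ and $t'$, because $\int_0^\infty\omega_j\,dt=\tau$. All switch scores tend to $-\infty$. Taking $\Lambda$ large and stopping at a late time shows that $\varphi^\tau(y)$ is attainable.

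For the exploration field of machine agent $k$, keep the dial rate at $\delta^{(m+1)}$ and set $\delta_k=1$ on $[0,\tau]$. Now \eqref{eq:leak} holds for every switch, and the same comparison applies.
\end{proof}

The last lemma describes what happens as exploration ends. The \emph{output pairs} are $(o_1,o_2)$ and $(o_3,o_4)$.

\begin{lemma}\label{lem:land}
\begin{enumerate}[label=(\roman*),nosep]
\item Under every policy, $\mu\to\mu_0$, $\omega_0\to1$ and $\omega_j\to0$ for $j\ge1$. All machine agents other than the outputs tend to $-1$.
\item For each $R>0$ one can compute a number $W(R)\ge1$, independent of $\theta$, with the following property. Suppose that at some time the dial coordinates lie in $[-R,R]$, the switch scores are at most $R$, and all exploration stops. Then an output pair with both scores at most $\artanh\theta-W(R)$ tends to $(-1,-1)$. An output pair with both scores at least $\artanh\theta+W(R)$ tends to $(1,1)$.
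\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply Lemma~\ref{lem:basic}(i) three times. It applies to the dial because $\nu K+e(t)\ge1$. It then applies to the switches by \eqref{eq:switch}. Finally, it applies to the machine agents other than the outputs, whose drifts now tend to $-1$.

(ii) Restart the clock. The dial coordinates grow at rate at least $1$. So the dial is at $0$ from some time $t_2$ on, and $t_2$ is computable from $R$, $n$ and $G$. Each switch $j\ge1$ has score at most $R+t_2(G+B+1)-t$. We can therefore compute $W(R)$ with
\[B\int_0^\infty\sum_{j\ge1}\omega_j\,dt\le W(R)-1.\]
Consider a pair with both scores at most $\artanh\theta-W(R)$. While both outputs are below $\theta$, the default mode lowers them. The other modes add at most $W(R)-1$ to either score. Hence both scores stay at or below $\artanh\theta-1$ forever. By (i), their drifts are eventually negative and bounded away from zero, so the pair tends to $(-1,-1)$. The other case is the same with the inequalities reversed.
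\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first work with the potential \eqref{eq:Phi} and assign payoffs at the end. When $S=\{1\}$, there are $(10d+3)+(24d+5)+1=34d+9$ agents. When $S=\N$, there are $30d+9+\lceil\log_2(20d+7)\rceil\le34d+9$.

Choose an integer $R\ge1$ with $e^{-R}\sum_k|A_k|^2\le\varepsilon$. Let $I$ be the set of profiles whose log-odds all lie in $[-R,R]$. Outside $I$, some probability $x_{ki}$ is below $e^{-R}$. Each such event has measure at most $|A_k|e^{-R}$, so $I$ has measure at least $1-\varepsilon$. Now fix a rational $\theta<1$ with $\artanh\theta>R+W(R)$.

Consider the pure profiles with $b=n-1$ and $\xi_0=1$, in which all other switches and all machine agents other than the outputs play $-1$. Let $a^0$, $a^+$ and $a^-$ be those with outputs
\[(-1,-1,-1,-1),\qquad(1,1,-1,-1),\qquad(-1,-1,1,1),\]
respectively. They are strict NE, by \eqref{eq:dial}, \eqref{eq:switch} and the form of $P_0$.

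(i) By Lemma~\ref{lem:land}, the zero policy selects $a^0$ from all of $I$. Apply Lemma~\ref{lem:basic}(ii).

(ii) By Lemmas~\ref{lem:complete} and~\ref{lem:steer}, machine states with any prescribed outputs are attainable. Prescribe scores above $\artanh\theta+W(R_0)$ or below $\artanh\theta-W(R_0)$ for each pair, according to the desired equilibrium. Approach such a state as in the definition of attainability, and stop exploring. Lemma~\ref{lem:land}, applied with $R_0$, gives convergence to that equilibrium.

(iii) Apply Lemma~\ref{lem:sound} to \eqref{eq:machine} with $\theta'=\tanh R<\theta$. The outputs stay at or below $\theta'$. By Lemma~\ref{lem:land}(i), their drifts are eventually at most $(\theta'-\theta)/2$. So they tend to $-1$ by Lemma~\ref{lem:basic}(i), and the policy selects $a^0$.

It remains to assign payoffs. Put $U^0=1$, $U^+=M$ and $U^-=1/M$. For a rational $\chi>0$, define
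\[
u_k(a)=\begin{cases}U^\iota+\chi\big(\Phi(a)-\Phi(a^\iota)\big),&\text{if }a_{-k}=a^\iota_{-k}\text{ for some }\iota\in\{0,+,-\},\\
1+\chi\Phi(a),&\text{otherwise.}\end{cases}
\]
This is well defined, because any two of the three equilibria differ in the actions of at least two agents. The game has exact potential $\chi\Phi$ and the required utilities at $a^0,a^+,a^-$. Its payoffs are positive for small $\chi$. Replacing $\Phi$ by $\chi\Phi$ and $\delta(t)$ by $\chi\delta(\chi t)$ only rescales time, so (i)--(iii) are preserved.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:undecidable}]
Apply Theorem~\ref{thm:main} with $d=18$ and $\varepsilon=1/2$, so that there are at most $621$ agents. Case (a) holds if $\Aut$ accepts some word, and case (b) holds otherwise. An algorithm that distinguishes them would contradict \cite[Theorem~1(c)]{Rot25}. The dynamics depend only on the potential, so taking $u_k=\Phi$ proves the statement about identical interests.

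To obtain seven agents when $S=\{1\}$, note that the graph of the machine is bipartite as an undirected graph, since all its cycles have length $2d$. Let $V=V_1\cup V_2$ be a bipartition with $\nA\in V_1$. Form the seven groups
\[
\{b\},\quad\{\xi_j\}_j,\quad\{p_i,q_i\}_i\cup\{\kappa\},\quad\{w_s\}_{s\in V},\quad\{v_s\}_{s\in V_1},\quad\{v_s\}_{s\in V_2}\cup\{o_1,o_3\},\quad\{o_2,o_4\}.
\]
No term in the expansion of \eqref{eq:Phi} contains two agents of the same group. Merge each group into one agent, who chooses the actions of all its members. Up to a term independent of these actions, the reward of a merged agent is the sum of its members' rewards. By \eqref{eq:odds}, a product distribution therefore remains a product, and its factors follow the original dynamics. The uniform distribution is a product, so the trajectories from the uniform profile are unchanged. The three equilibria remain strict, and any two of them still differ in two agents. Payoffs can thus be assigned as before.
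\end{proof}

\end{document}
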